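# A short proof of Watanabe's criterion for exact Hausdorff measure on the boundary of a Galton–Watson tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Watanabe proved that the boundary of a supercritical Galton–Watson tree carries an absolutely continuous exact Hausdorff measure if and only if the integrated offspring tail is not of dominated variation. A short, self-contained proof is given, including the value of the constant and the classification of gauges in the dominated case. The Tauberian input of the original proof is replaced by one elementary inequality, and the gauge is constructed in a single step. It is also shown that every exact Hausdorff measure is a constant multiple of the branching measure, which answers a question of Watanabe.

## 1. Introduction

Exact Hausdorff measures on the boundary of a Galton–Watson tree were studied by Holmes [8], Hawkes [5] and Liu [9] under various hypotheses on the offspring law. The general criterion is due to Watanabe [15], Theorems 1.1 and 1.2. His proof imports from [13] a comparison between the offspring tail and the tail of the martingale limit. That comparison rests on a Tauberian theorem, and he singles it out as the hardest ingredient. Duquesne [4] later gave an elementary proof of Hawkes's conjecture using size-biased trees, but he assumes a decay condition on the martingale limit and does not treat the general criterion. Wachtel, Denisov and Korshunov [12], Theorem 1, obtained a tail comparison by probabilistic methods, under stronger assumptions than the criterion allows.

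We prove both of Watanabe's main theorems in full, taking only the Kesten–Stigum theorem from the theory of branching processes. The chief simplification is inequality (2.8), from which both directions of the tail comparison follow in a few lines. We also build the gauge directly, where [15] first constructs one gauge and then modifies it. Several short steps of [15] are retained; they are credited and proved where they occur.

Let $\mathbf U$ and $\mathbf I$ be the sets of finite and infinite words over $\mathbb Z_+=\{0,1,\dots\}$. Write $|u|$ for the length of $u$, $\xi|n$ for the first $n$ letters of $\xi$, and $*$ for concatenation. Two points of $\mathbf I$ are at distance $e^{-n}$ if their longest common prefix has length $n$. The ball $B_u$ consists of the infinite words beginning with $u$ and has diameter $e^{-|u|}$.

Let $N_u$, $u\in\mathbf U$, be independent copies of a nonconstant $\mathbb Z_+$-valued variable $N$, with $p_m:=P(N=m)$ and

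$$a:=E(N)>1,\qquad E(N\log N)<\infty .$$

The tree $\mathbf T$ has the empty word as its root, and the children of $u\in\mathbf T$ are $u*i$, $0\le i<N_u$. Its $n$th generation is $F_n$. Its boundary $\partial\mathbf T$ is the compact set of infinite words whose prefixes all lie in $\mathbf T$. By the Kesten–Stigum theorem [2, 10], $W:=\lim a^{-n}\operatorname{Card}F_n$ exists a.s., $E(W)=1$, and $\{W>0\}=\{\partial\mathbf T\ne\varnothing\}$ a.s.

Let $\mathbf T_u$ and $W_u$ be the tree and the limit built from $(N_{u*w})_{w\in\mathbf U}$. Almost surely,

$$W_u=a^{-1}\sum_{i<N_u}W_{u*i}\qquad\text{for all }u. \tag{1.1}$$

The *branching measure* $\mu$ on $\partial\mathbf T$ is defined by $\mu(B_u)=a^{-|u|}W_u$ for $u\in\mathbf T$. On $\Omega\times\mathbf I$ we use the probability measure $Q(d\omega,d\xi):=P(d\omega)\mu_\omega(d\xi)$ and the variables $Y(-n):=\mu(B_{\xi|n})$. A property holds $Q$-a.s. exactly when, $P$-a.s., it holds $\mu$-a.e.

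A *gauge* is a function $\phi$, positive on $(0,\infty)$ and nondecreasing near $0$, with $\phi(0)=\phi(0+)=0$. Its Hausdorff measure is denoted by $H^\phi$ and may be computed from covers by balls. We call $H^\phi$ *exact* if $0<H^\phi(\partial\mathbf T)<\infty$ a.s. on $\{\partial\mathbf T\neq\varnothing\}$. We call it *absolutely continuous* if a.s. it vanishes on the $\mu$-null Borel subsets of $\partial\mathbf T$. Put

$$g(n):=a^n\phi(e^{-n}),\qquad \Delta:=\{\xi\in\partial\mathbf T: W_{\xi|n}/g(n)\to0\}.$$

The class $\Phi$ consists of the gauges $\phi(t)=t^{\log a}g(|\log t|)$ with $\limsup_n g(n+1)/g(n)<a$.

A nonincreasing function $h$ on $[0,\infty)$ is of *dominated variation*, written $h\in\mathcal D$, if it is positive and $\liminf_{x\to\infty}h(2x)/h(x)>0$. Finally, let

$$K(x):=\int_x^\infty P(N>y)\,dy=E(N-x)_+ .$$

**Theorem 1.1** (Watanabe). *If $K\notin\mathcal D$, there are $\phi\in\Phi$ and $C_\phi\in(0,\infty)$ such that, almost surely,*

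$$H^\phi(A)=C_\phi\,\mu(A)\qquad\text{for all Borel }A\subset\partial\mathbf T. \tag{1.2}$$

*In particular, $H^\phi$ is exact and absolutely continuous, and $H^\phi(\partial\mathbf T)=C_\phi W$. The constant is characterized by*

$$\sum_{n=0}^\infty Q\big(Y(0)-Y(-\ell)>\delta g(n)\big)\ \begin{cases}=\infty\ \text{ for some }\ell\ge1,&0<\delta<C_\phi^{-1},\\ <\infty\ \text{ for all }\ell\ge1,&\delta>C_\phi^{-1}.\end{cases} \tag{1.3}$$

**Theorem 1.2** (Watanabe). *Let $K\in\mathcal D$ and $\phi\in\Phi$. Then $H^\phi$ cannot be both exact and absolutely continuous, and the following hold.*

(i) *If $\sum_nK(g(n))<\infty$, then a.s. on $\{\partial\mathbf T\ne\varnothing\}$ we have $H^\phi(\partial\mathbf T\setminus\Delta')=\infty$ for every $\mu$-null Borel set $\Delta'$.*

(ii) *If $\sum_nK(g(n))=\infty$, then $\mu(\Delta)=0$ and $H^\phi(\partial\mathbf T\setminus\Delta)=0$ a.s.*

(iii) *If $\sum_nK(g(n))=\infty$ and*

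$$\limsup_{\delta\to0+}\,\limsup_{n\to\infty}\frac{\sum_{k=0}^nK(\delta g(k))}{\log(g(n)\vee e)}=\infty,$$

*then $H^\phi(\partial\mathbf T)=0$ a.s.*

The concluding remarks of [15] leave open whether an exact Hausdorff measure can fail to be absolutely continuous. The next theorem shows that it cannot. It is not used in proving Theorems 1.1 and 1.2. We adopt the conventions $\infty\cdot0=0$ and $1/\infty=0$.

**Theorem 1.3.** *For every gauge $\phi$ there is a constant $c\in[0,\infty]$ such that $H^\phi(\partial\mathbf T)=cW$ a.s. If $c<\infty$, then a.s. $H^\phi=c\mu$ on the Borel subsets of $\partial\mathbf T$.*

**Corollary 1.1.** *Every exact Hausdorff measure is absolutely continuous and satisfies $H^\phi(\Delta)=\mu(\Delta)=0$ a.s. Moreover, the following are equivalent:*

(a) *$K\notin\mathcal D$;*

(b) *$P(W>x)\notin\mathcal D$;*

(c) *$H^\phi$ is exact and absolutely continuous for some $\phi\in\Phi$;*

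(d) *for some $\phi\in\Phi$, $\mu(\Delta)=0$ and $0<H^\phi(\partial\mathbf T\setminus\Delta)<\infty$ a.s. on $\{\partial\mathbf T\neq\varnothing\}$;*

(e) *$H^\phi$ is exact for some gauge $\phi$.*

**Remark 1.1.** This contains Corollary 1.1 of [15]. The first assertion and condition (e) go beyond it. The four additional theorems of [15], which concern particular tail behaviors, are not treated here.

Section 2 describes a typical ray and proves the tail comparison. Section 3 computes the upper density of $\mu$ and constructs the gauge. Section 4 deduces the results above.

## 2. Preliminaries

Let $S_n$ be the partial sums of independent copies of $W$, with $S_0=0$. Let $\widehat N$ be independent of them, with $P(\widehat N=m)=mp_m/a$. Define

$$V:=a^{-1}S_{\widehat N-1},\qquad v(x):=P(V>x).$$

For $u\in F_n$ and $k<n$, put $V_k(u):=W_{u|k}-a^{-1}W_{u|(k+1)}$, which is nonnegative by (1.1). Likewise, for $\xi\in\partial\mathbf T$, put

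$$X_n:=W_{\xi|n}=a^nY(-n),\qquad V_n:=X_n-a^{-1}X_{n+1}.$$

The first lemma is a form of the spine decomposition of [10]; see also [4] and [14].

**Lemma 2.1.** *For nonnegative Borel functions $h,h_0,\dots,h_{n-1}$,*

$$E\Big(\sum_{u\in F_n}h(W_u)\prod_{k<n}h_k(V_k(u))\Big)=a^n\,Eh(W)\prod_{k<n}Eh_k(V). \tag{2.1}$$

*Under $Q$, the variables $V_0,\dots,V_{n-1},X_n$ are independent, each $V_k$ has the law of $V$, and $X_n$ has law $xP(W\in dx)$. Also $a^{-n}X_n\to0$ $Q$-a.s.*

*Proof.* Formula (2.1) is trivial for $n=0$. For $n\ge1$, condition on $N_\varnothing=m$ and consider the vertices $u$ descending from a given child $i$. The variable $V_0(u)=a^{-1}\sum_{j<m,\,j\ne i}W_j$ has the law of $a^{-1}S_{m-1}$ and is independent of $\mathbf T_i$, which determines all the other factors. Removing the first generation therefore produces the factor

$$\sum_{m\ge1} mp_m\,Eh_0(a^{-1}S_{m-1})=aEh_0(V),$$

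and (2.1) follows by induction. Replacing $h(x)$ by $a^{-n}xh(x)$ gives the joint law under $Q$. Finally, $a^{-n}X_n$ is nonincreasing, and it tends to $0$ in probability because the law of $X_n$ does not depend on $n$. □

Given a gauge $\phi$, define the upper density on $\partial\mathbf T$ by

$$D(\xi):=\limsup_{n\to\infty}\frac{\mu(B_{\xi|n})}{\phi(e^{-n})}=\limsup_{n\to\infty}\frac{X_n}{g(n)},$$

so that $\Delta=\{D=0\}$. The next lemma is the density theorem of Rogers and Taylor [11], which has sharp constants on a tree; compare [4], Section 2.

**Lemma 2.2.** *For every Borel set $A\subset\partial\mathbf T$,*

$$H^\phi(A\setminus\Delta)=\int_{A\setminus\Delta}\frac{d\mu}{D}.$$

*If $\mu(A\cap\Delta)>0$, then $H^\phi(A)=\infty$.*

*Proof.* Let $0<t<\infty$. Suppose first that $D<t$ on $A$. The sets

$$A_m:=\{\xi\in A:\mu(B_{\xi|n})\le t\phi(e^{-n})\text{ for all }n\ge m\}$$

increase to $A$. Summing over any cover of $A_m$ by small balls that meet it gives $\mu(A_m)\le tH^\phi(A_m)$. Hence $\mu(A)\le tH^\phi(A)$.

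Suppose instead that $D>t$ on $A$. Fix $m$ and an open set $O\supset A$. For each $\xi\in A$, select $B_{\xi|n}$ with the least $n\geq m$ such that $B_{\xi|n}\subset O$ and $\mu(B_{\xi|n})>t\phi(e^{-n})$. The distinct selected balls are disjoint and cover $A$, so their $\phi$-sum is at most $\mu(O)/t$. Letting $m\to\infty$ and using outer regularity gives $tH^\phi(A)\le\mu(A)$.

For general $A$, apply these two bounds to the sets $A\cap\{\lambda^j\le D<\lambda^{j+1}\}$, $j\in\mathbb Z$, and to $A\cap\{D=\infty\}$. Summing and letting $\lambda\downarrow1$ gives the formula. For the last assertion, apply the first bound to $A\cap\Delta$ and let $t\downarrow0$. □

From now on,

$$b:=\sqrt a,\qquad \kappa:=1-1/b\in(0,1).$$

The following use of stationarity is adapted from Lemma 2.6 of [15].

**Lemma 2.3.** *For $x>0$,*

$$Q(x<X_0\le bx)\le v(\kappa x), \tag{2.2}$$

$$\frac{v(x)}{ax}\,Q(X_0\le ax)\le P(W>x)\le\frac{v(\kappa x)}{\kappa x}. \tag{2.3}$$

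*Moreover, $v$ is everywhere positive and $\sum_{m\ge0}v(b^m)<\infty$.*

*Proof.* We have $X_0=V_0+X_1/a$, where $X_1$ is independent of $V_0$ and has the law of $X_0$. If $X_0>x$, then $X_1>bx$ or $V_0>\kappa x$. This gives (2.2). Consequently,

$$P(W>x)=E_Q(X_0^{-1};X_0>x)\le\sum_{j\ge0}\frac{v(\kappa b^jx)}{b^jx}\le\frac{v(\kappa x)}{\kappa x}.$$

In the other direction, $\{X_0>x\}$ contains the disjoint events $\{X_1>ax\}$ and $\{V_0>x,\ X_1\le ax\}$. Therefore

$$v(x)Q(X_0\le ax)\le Q(x<X_0\le ax)\le axP(W>x).$$

Since $N$ is nonconstant, $p_m>0$ for some $m>a$. By (1.1), the essential supremum $M>0$ of $W$ satisfies $M\ge mM/a$. Thus $M=\infty$, and (2.3) shows that $v>0$.

Lastly, $a^{-n}V_n\le a^{-n}X_n\to0$ $Q$-a.s. The second Borel–Cantelli lemma gives $\sum_n v(a^n)<\infty$, and $\sum_m v(b^m)\le2\sum_n v(a^n)$. □

We write $h_1\asymp h_2$ if $h_1/h_2$ is bounded away from $0$ and $\infty$ on $[0,\infty)$. If $h\in\mathcal D$, then $h(\lambda x)\asymp h(x)$ for every $\lambda>0$. Hence any nonincreasing function that lies, for large $x$, between two functions of the form $A\,h(\lambda x)$ with $A,\lambda>0$ is $\asymp h$ and belongs to $\mathcal D$.

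We can now prove the tail comparison, which [15] derives from Theorem 2.3 of [13]. We combine the stopping argument of Hoffmann-Jørgensen [7] with absorption of a small term, as in the good-$\lambda$ method of Burkholder and Gundy [3].

**Proposition 2.1.** *If one of $K(x)$, $v(x)$ and $P(W>x)$ belongs to $\mathcal D$, then all three do, and $v\asymp K$.*

*Proof.* By (2.3), $P(W>x)\in\mathcal D$ if and only if $v(x)/(1+x)\in\mathcal D$, that is, $v\in\mathcal D$. Put $\widehat K(x):=P(\widehat N>x)=a^{-1}E(N;N>x)$. Then

$$K(x)\le a\widehat K(x)\le2K(x/2), \tag{2.4}$$

so it suffices to compare $v$ with $\widehat K$. By the law of large numbers, $P(S_{m-1}>m/2)\ge1/2$ for large $m$. Hence

$$\widehat K(2ax)\le2v(x)\qquad\text{for large }x. \tag{2.5}$$

For the reverse comparison we use

$$P(S_n>3y)\le nP(W>y)+P(S_n>y)^2,\qquad y>0. \tag{2.6}$$

Indeed, if no summand exceeds $y$, the first partial sum above $y$ is at most $2y$. For $S_n$ to exceed $3y$, the remaining summands must then total more than $y$. Given the sequence up to that first passage, this has probability at most $P(S_n>y)$.

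Let $\varepsilon,x>0$. If $n\le\varepsilon x$, Markov's inequality gives $P(S_n>ax)\le\varepsilon$, and so

$$P(S_n>3ax)\le\varepsilon xP(W>x)+\varepsilon P(S_n>ax). \tag{2.7}$$

Average over $n=\widehat N-1$. By (2.3), the first term contributes at most $\varepsilon v(\kappa x)/\kappa$, and the second contributes at most $\varepsilon v(x)$. Thus

$$\boxed{\,v(3x)\le\widehat K(\varepsilon x)+\frac{2\varepsilon}{\kappa}\,v(\kappa x)\qquad\text{for all }\varepsilon,x>0.\,} \tag{2.8}$$

Now suppose that $h\in\mathcal D$, where $h$ is either $v$ or $\widehat K$. Let $A:=\sup_{x>0}h(\kappa x)/h(3x)<\infty$ and take $\varepsilon:=\kappa/(4A)$.

If $h=v$, the last term of (2.8) is at most $v(3x)/2$, so $v(3x)\le2\widehat K(\varepsilon x)$.

If $h=\widehat K$, divide (2.8) by $\widehat K(3x)$. The ratio $r:=v/\widehat K$ satisfies

$$r(3x)\le A'+\tfrac12r(\kappa x),\qquad A':=\sup_{x>0}\widehat K(\varepsilon x)/\widehat K(3x)<\infty.$$

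The supremum $R$ of $r$ over any interval $(0,t]$ is finite and obeys $R\le A'+R/2$. Hence $v\le2A'\widehat K$.

In either case, (2.5) supplies the opposite bound. So $v\asymp\widehat K$, and both belong to $\mathcal D$. □

## 3. Limit theorems along a typical ray

The first result and its argument are from Section 3 of [15].

**Theorem 3.1.** *Let $\phi\in\Phi$. Let $C_\ell\in[0,\infty]$ be the infimum of those $\delta>0$ for which the series in (1.3) converges, and put $C:=\sup_\ell C_\ell$. Then $D=C$ $Q$-a.s., and $C_1\le C\le C_1/(1-\rho)$ for some $\rho\in(0,1)$.*

*Proof.* Set

$$V_n^{(\ell)}:=X_n-a^{-\ell}X_{n+\ell}=\sum_{k<\ell}a^{-k}V_{n+k}.$$

These variables have the law of $Y(0)-Y(-\ell)$ and are independent along each residue class modulo $\ell$. The two Borel–Cantelli lemmas give $\limsup_nV_n^{(\ell)}/g(n)=C_\ell$ $Q$-a.s.

Choose $\rho\in(0,1)$ with $g(n+1)\le\rho a\,g(n)$ for large $n$. Since $a^{-n}X_n\to0$, we have $X_n=\sum_{j\ge0}a^{-j\ell}V^{(\ell)}_{n+j\ell}$. For large $n$, therefore,

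$$\frac{V_n^{(\ell)}}{g(n)}\le\frac{X_n}{g(n)}\le\sum_{j\ge0}\rho^{j\ell}\frac{V^{(\ell)}_{n+j\ell}}{g(n+j\ell)}.$$

Hence $C_\ell\le D\le C_\ell/(1-\rho^\ell)$ for every $\ell$. Letting $\ell\to\infty$ gives $D=C$, and $\ell=1$ gives the stated bounds. □

For $\ell=1$, the series in (1.3) is $\sum_nv(\delta g(n))$. To control the set $\Delta$ we shall use Watanabe's condition

$$\limsup_{n\to\infty}\Big(\sum_{k<n}v(\delta_0g(k))-\log g(n)\Big)=\infty\qquad\text{for some }\delta_0>0. \tag{$G_\Delta$}$$

As in [15], our function $g$ has long plateaus at levels where $v$ falls sharply, and it drops occasionally in order to satisfy $(G_\Delta)$. Fixing in advance the levels to which it drops lets us meet both requirements at once.

**Lemma 3.1.** *If $v\notin\mathcal D$, there is $\phi\in\Phi$ satisfying $(G_\Delta)$ and $1\le C_1\le b$.*

*Proof.* Put $v_m:=v(b^m)$. By Lemma 2.3 these numbers are positive and summable. Since $v\notin\mathcal D$, we have $\liminf_m v_{m+1}/v_m=0$. Choose positive integers $r_1<r_2<\cdots$ with $\sum_{m\ge r_j}v_m\le2^{-j}$, and put $M_j:=j+r_{j+1}\log b$. Then choose $s_j\ge r_{j+1}$ such that

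$$v_{s_j+1}/v_{s_j}\le2^{-j}/(M_j+1).$$

The integer $L_j:=\lceil M_j/v_{s_j}\rceil$ satisfies

$$L_jv_{s_j}\ge M_j,\qquad L_jv_{s_j+1}\le2^{-j}.$$

Let $g(0),g(1),\dots$ be the concatenation, for $j=1,2,\dots$, of the blocks

$$b^{r_j},\ b^{r_j+1},\ \dots,\ b^{s_j-1},\ \underbrace{b^{s_j},\dots,b^{s_j}}_{L_j\text{ terms}}.$$

Then $g(n+1)\le bg(n)$ for all $n$. Extend $\log g$ to $[0,\infty)$ by linear interpolation. The function $\log(a^{-x}g(x))$ has slope at most $-\log b$, so $\phi(t):=t^{\log a}g(|\log t|)$ belongs to $\Phi$.

Block $j$ contributes at most $2^{1-j}$ to $\sum_n v(bg(n))$ and at least $M_j\geq j$ to $\sum_n v(g(n))$. Hence $1\le C_1\le b$. If $n$ is the first index of block $j+1$, then

$$\sum_{k<n}v(g(k))-\log g(n)\ge M_j-r_{j+1}\log b=j.$$

This is $(G_\Delta)$ with $\delta_0=1$. □

## 4. Proof of the main theorems

The remaining ingredient is the covering estimate of [15], Lemma 4.3. It follows directly from (2.1).

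**Lemma 4.1.** *If $(G_\Delta)$ holds, then $H^\phi(\Delta)=0$ a.s.*

*Proof.* Since $V_k\le X_k$, the set $\Delta$ lies in the union of the sets

$$A_m:=\{\xi\in\partial\mathbf T:V_k\le\delta_0g(k)\text{ for all }k\ge m\}.$$

For $n>m$, cover $A_m$ by the balls $B_u$ with $u\in F_n$ and $V_k(u)\le\delta_0g(k)$ for $m\le k<n$. By (2.1), the $\phi$-sum $R_n$ of this cover satisfies

$$E(R_n)=g(n)\prod_{k=m}^{n-1}\big(1-v(\delta_0g(k))\big)\le\exp\Big(m+\log g(n)-\sum_{k<n}v(\delta_0g(k))\Big).$$

Thus $\liminf_nE(R_n)=0$. Fatou's lemma gives $H^\phi(A_m)\le\liminf_nR_n=0$ a.s. □

*Proof of Theorem 1.1.* By Proposition 2.1, $v\notin\mathcal D$. Take $\phi$ from Lemma 3.1. By Theorem 3.1, $D=C\in(0,\infty)$ $Q$-a.s. Lemmas 2.2 and 4.1 give (1.2) with $C_\phi=1/C$. The identity $C=\sup_\ell C_\ell$ gives (1.3). □

*Proof of Theorem 1.2.* By Proposition 2.1, $v(\delta x)\asymp K(x)$ for each $\delta>0$. Hence $C_1=0$ in case (i) and $C_1=\infty$ in case (ii). By Theorem 3.1, $Q$-a.s. $D=0$ in the first case and $D=\infty$ in the second. Both assertions now follow from Lemma 2.2. In case (i), $H^\phi$ is not exact. In case (ii), absolute continuity would force $H^\phi(\partial\mathbf T)=0$. This proves the opening assertion.

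In case (iii), since $v\asymp K$, we can choose $\delta_0>0$ so that $\sigma_n:=\sum_{k\le n}v(\delta_0g(k))$ is at least $2\log(g(n)\vee e)$ for infinitely many $n$. For these $n$,

$$\sigma_{n-1}-\log g(n)\ge\sigma_n/2-1.$$

Also $\sigma_n\to\infty$, because $\sum_nK(g(n))=\infty$. So $(G_\Delta)$ holds, and (ii) together with Lemma 4.1 gives $H^\phi(\partial\mathbf T)=0$ a.s. □

This completes the proof of Watanabe's theorems. For Theorem 1.3 we use a multiplicative martingale of the kind found in Heyde [6] and in the theory of the smoothing transform [1].

*Proof of Theorem 1.3.* Put $H_u:=H^\phi(\{u*\xi:\xi\in\partial\mathbf T_u\})$, which equals $H^\phi(\partial\mathbf T\cap B_u)$ when $u\in\mathbf T$. This is a measurable function of $\mathbf T_u$. Indeed, by compactness only finite covers by balls are needed, and there are countably many finite families of balls. By König's lemma, such a family covers the boundary exactly when, in some generation, every vertex extends one of its defining words.

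The variables $H_w$ with $|w|=n$ are i.i.d. and independent of $\mathcal F_n:=\sigma(N_u:|u|<n)$. Define a constant $c_n\in[0,\infty]$ by

$$E(e^{-H_w})=\exp(-c_na^{-n}),\qquad |w|=n.$$

For $n\ge|u|$, let $Z_{u,n}$ be the size of generation $n-|u|$ of $\mathbf T_u$. By additivity, $H_u$ is the sum of the corresponding $Z_{u,n}$ variables $H_w$. Hence

$$E(e^{-H_u}\mid\mathcal F_n)=\exp(-c_na^{-n}Z_{u,n}).$$

By Lévy's convergence theorem, the left side tends to $e^{-H_u}$ a.s. So, almost surely,

$$c_n\,a^{-n}Z_{u,n}\to H_u\qquad\text{and}\qquad a^{-n}Z_{u,n}\to a^{-|u|}W_u .$$

Take $u=\varnothing$. Since $P(W>0)>0$, the deterministic sequence $c_n$ must converge to some $c\in[0,\infty]$. It follows that $H_u=ca^{-|u|}W_u$ a.s. on $\{W_u>0\}$, for every $u$. On $\{W_u=0\}$ the boundary $\partial\mathbf T_u$ is a.s. empty, and both sides vanish.

Thus a.s. $H^\phi(\partial\mathbf T\cap B_u)=c\mu(B_u)$ for all $u$. If $c<\infty$, these two finite measures agree on all balls and hence on all Borel sets. □

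*Proof of Corollary 1.1.* If $H^\phi$ is exact, Theorem 1.3 gives $H^\phi=c\mu$ on $\partial\mathbf T$ with $0<c<\infty$. Lemma 2.2 then gives $\mu(\Delta)=0$, hence $H^\phi(\Delta)=0$, and also

$$D=1/c\qquad Q\text{-a.s.} \tag{4.1}$$

Proposition 2.1 shows that (a) and (b) are equivalent. Theorem 1.1 and the preceding paragraph show that (a) implies (c), (d) and (e). Theorem 1.2 shows that each of (c) and (d) implies (a).

It remains to exclude (e) when $K\in\mathcal D$. In that case the series $\sum_nv(\delta g(n))$ either diverges for all $\delta>0$ or converges for all $\delta>0$. If it diverges, the independence of the $V_n\le X_n$ gives $D=\infty$ $Q$-a.s. If it converges, (2.2) gives

$$\sum_nQ\big(\delta<X_n/g(n)\le b\delta\big)<\infty,$$

so that $Q(\delta<D<b\delta)=0$ for every $\delta>0$. Both alternatives contradict (4.1). □

**Concluding remarks.** By (4.1) and Theorem 3.1, formula (1.3) gives the constant for every exact gauge in $\Phi$, and not only for the one built in Lemma 3.1. When $K\in\mathcal D$, the constant $c$ of Theorem 1.3 is $0$ or $\infty$ for every gauge. For $\phi\in\Phi$, Theorem 1.2 decides which, except in the following case.

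**Problem.** Let $K\in\mathcal D$, $\phi\in\Phi$ and $\sum_nK(g(n))=\infty$, and suppose that the additional hypothesis of Theorem 1.2(iii) fails. Find a test in terms of $K$ and $g$ that decides whether $c=0$ or $c=\infty$.

## References

[1] Alsmeyer, G., Biggins, J. D. and Meiners, M. (2012). The functional equation of the smoothing transform. *Ann. Probab.* **40** 2069–2105.

[2] Athreya, K. B. and Ney, P. E. (1972). *Branching Processes.* Springer, New York.

[3] Burkholder, D. L. and Gundy, R. F. (1970). Extrapolation and interpolation of quasi-linear operators on martingales. *Acta Math.* **124** 249–304.

[4] Duquesne, T. (2009). An elementary proof of Hawkes's conjecture on Galton–Watson trees. *Electron. Commun. Probab.* **14** 151–164.

[5] Hawkes, J. (1981). Trees generated by a simple branching process. *J. London Math. Soc. (2)* **24** 373–384.

[6] Heyde, C. C. (1970). Extension of a result of Seneta for the super-critical Galton–Watson process. *Ann. Math. Statist.* **41** 739–742.

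[7] Hoffmann-Jørgensen, J. (1974). Sums of independent Banach space valued random variables. *Studia Math.* **52** 159–186.

[8] Holmes, R. A. (1973). A local asymptotic law and the exact Hausdorff measure for a simple branching process. *Proc. London Math. Soc. (3)* **26** 577–604.

[9] Liu, Q. (1996). The exact Hausdorff dimension of a branching set. *Probab. Theory Related Fields* **104** 515–538.

[10] Lyons, R., Pemantle, R. and Peres, Y. (1995). Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes. *Ann. Probab.* **23** 1125–1138.

[11] Rogers, C. A. and Taylor, S. J. (1961). Functions continuous and singular with respect to a Hausdorff measure. *Mathematika* **8** 1–31.

[12] Wachtel, V., Denisov, D. and Korshunov, D. (2013). Tail asymptotics for the supercritical Galton–Watson process in the heavy-tailed case. *Proc. Steklov Inst. Math.* **282** 273–297.

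[13] Watanabe, T. (2002). Shift self-similar additive random sequences associated with supercritical branching processes. *J. Theoret. Probab.* **15** 631–665.

[14] Watanabe, T. (2004). Exact packing measure on the boundary of a Galton–Watson tree. *J. London Math. Soc. (2)* **69** 801–816.

[15] Watanabe, T. (2007). Exact Hausdorff measure on the boundary of a Galton–Watson tree. *Ann. Probab.* **35** 1007–1038.
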